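\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,lmodern,xspace}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lst}{\mathcal{L}}
\newcommand{\Rep}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dbst}{\textsc{Degree-Bounded Spanning Tree}\xspace}
\newcommand{\tsp}{\textsc{TSP}\xspace}

\title{Subexponential Algorithms for Spanning Trees\\ with Relaxed Degree Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding a cheapest spanning tree of maximum degree $d$ in an $n$-vertex graph is a traveling salesman problem when $d=2$, and is easy when $d=n-1$. Gabizon, Lokshtanov and Pilipczuk solved the unweighted problem in randomized time $O^*(2^{O(n\log d/d)})$. They asked whether one can remove the randomness, allow weights, or remove the factor $\log d$.

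We do all three at once, by showing that the problem is equivalent to \tsp on $O(n/d)$ cities. For every $\eps>0$ it reduces, in deterministic time $O^*(2^{\eps n/d})$, to instances of \tsp on $O_\eps(n/d)$ cities. This gives a deterministic $O^*(2^{O(n/d)})$ algorithm for arbitrary costs. Combined with the recent subexponential algorithm for \tsp, it gives randomized time $O^*(2^{\eps n/d})$ for every $\eps>0$. More generally, for arbitrary degree bounds the exponent depends only on the number of bounds that are nearly tight in the linear relaxation. The main tool is a covering theorem for optimal bases of colored matroids.

We also answer two other questions of Gabizon et al. We give a polynomial kernel for the parameter $n/d$, and we find a subtree with $k$ vertices and maximum degree $d$ in deterministic time $O^*(2^{O(k\log d/d)})$.
\end{abstract}

\section{Introduction}

A hard problem often becomes easier when its constraints are loosened, and it is natural to ask by how much. A basic example is \dbst, where we look for a cheapest spanning tree of maximum degree at most $d$ in an $n$-vertex graph. For $d=2$ this is the path version of the traveling salesman problem (\tsp), and for $d=n-1$ the greedy algorithm solves it. After work of F\"urer and Raghavachari~\cite{FR} and of Goemans~\cite{Goe}, Singh and Lau~\cite{SL} showed how to find in polynomial time a tree of at most the optimal cost and of degree at most $d+1$. The remaining question is the time needed to meet the bound exactly.

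Following Abasi et al.~\cite{ABGH}, Gabizon, Lokshtanov and Pilipczuk~\cite{GLP} studied $d$ as a \emph{relaxation parameter}. By a reduction to \textsc{$(r,k)$-Monomial Detection}, they solved the unweighted problem in randomized time $O^*(2^{O(n\log d/d)})$. For large $d$ this improves on the $2^{n+o(n)}$ algorithm of Fomin et al.~\cite{FGLS}. They also showed that the Exponential Time Hypothesis (ETH) implies a lower bound of $2^{\Omega(n/d)}$. They asked for a deterministic algorithm, for an algorithm that handles weights, and for running time $2^{O(n/d)}$.

Since then, Bonamy et al.~\cite{BKPSW} have shown that under ETH the logarithmic factor is necessary for monomial detection. Gutin, Wahlstr\"om and Zehavi~\cite{GWZ} removed it for undirected \textsc{$r$-Simple $k$-Path}. Bojikian et al.~\cite{BFGHS} studied degree-constrained spanning trees under structural parameters, and Eisenbrand, Rohwedder and W\k{e}grzycki~\cite{ERW} gave parameterized algorithms for matroid bases with few linear constraints. To our knowledge, the three questions on spanning trees have remained open. Meanwhile, two preprints have announced a refutation of ETH~\cite{Ant,Ope}, which has led to subexponential algorithms for Hamiltonicity~\cite{ALSX,KKN} and for \tsp~\cite{Gas,JMNW}. These algorithms divide the exponent $n$ by a power of $\log n$, and do not involve a relaxation parameter.

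Our main result (Theorem~\ref{thm:main}) is that \emph{raising the degree bound to $d$ has the same effect as dividing the number of vertices by $d$}. For every $\eps>0$, weighted \dbst reduces in deterministic time $O^*(2^{\eps n/d})$ to instances of \tsp on $O_\eps(n/d)$ vertices. A reduction in the other direction is in~\cite{GLP}, so the two problems are equivalent. With the Held--Karp algorithm we obtain deterministic time $O^*(2^{O(n/d)})$ for arbitrary costs, which answers all three questions. With the algorithm of~\cite{JMNW} we obtain randomized time $O^*(2^{\eps n/d})$ for every $\eps>0$. Only the subexponential algorithms in this paper depend on the recent preprints.

The parameter $n/d$ is a special case of a finer one. Let every vertex have its own degree bound, and take any optimal solution of the linear relaxation. If it leaves slack at least $\log n$ at all but $t$ vertices, then we find an optimal tree in deterministic time $O^*(2^{O(t)})$. With slack $\log^2n$, randomized time $O^*(2^{\eps t})$ suffices (Theorem~\ref{thm:slack}). All $n$ degree bounds are satisfied exactly.

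Gabizon et al.\ also asked whether relaxed problems can have kernels that shrink as the relaxation parameter grows. We give a kernel of size $(n/d)^{O(1)}$ for weighted \dbst (Theorem~\ref{thm:kernel}). Finally, they asked whether a subtree with at least $k$ vertices and maximum degree at most $d$ can be found in time $O^*(2^{O(k\log d/d)})$. We show that it can, deterministically (Theorem~\ref{thm:subtree}).

\paragraph{Our methods.}
A tree has only $O(n/d)$ vertices of degree close to $d$. Guessing these vertices costs $d^{\Theta(n/d)}$, and so does keeping track of their degrees in a dynamic program. We avoid both costs by putting prices on vertices, as in Lagrangian algorithms for this problem~\cite{KR}. We show that there is a small set $H$ such that the optimal tree contains the minimum spanning tree of $G/H$ under suitable prices. Comparing these prices with the dual solution of the linear relaxation almost determines $H$ and the degrees on $H$.

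We then prove that, in any matroid, such approximate information and a subexponential number of guesses determine all but $O(|H|)$ elements of the base. This is the main new tool. After contracting these elements we are left with $O(|H|)$ vertices, and it remains to reduce the number of edges.

Several ingredients are known. The exchange graph on color classes goes back to Brezovec, Cornu\'ejols and Glover~\cite{BCG}. The comparison of prices is the gross substitutes property~\cite{KC}. One averaging argument follows the sampling lemma of G\"artner and Welzl~\cite{GW}. The container lemma is a variant of those in~\cite{ALSX,Gas,KKN}. Its combination with representative sets, which we use to reduce the number of edges, follows recent sparsifications for Hamiltonicity and set packing~\cite{ALSX,Can,KKN}.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:sparse} proves a sparsification theorem for \dbst, using the theorem on colored matroids as a black box. That theorem is proved in Section~\ref{sec:cores}. Section~\ref{sec:alg} contains the reduction to \tsp, the algorithms and the kernel. Section~\ref{sec:subtree} treats subtrees, and Section~\ref{sec:concl} lists open problems.

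\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
The notation $O^*$ hides factors polynomial in the input length, with numbers written in binary. We write $a^+=\max(a,0)$ and $\binom{n}{\le s}=\sum_{i\le s}\binom ni$. Trees are identified with their edge sets, and $\delta(v)$ is the set of edges at $v$. A cost function is \emph{generic} if distinct sets have distinct total costs.

\paragraph*{Matroids.}
A \emph{swap} of a base $B$ is a pair $(e,f)$ with $e\in B$ and $f\notin B$ such that $B-e+f$ is a base. We use the following standard facts~\cite{Sch}.
\begin{itemize}
\item An element spanned by strictly cheaper elements lies in no minimum base.
\item A base is the unique minimum base if and only if every swap strictly increases its cost. In that case every element outside it is spanned by strictly cheaper elements.
\item The intersection of two matroid polytopes is integral, and a cheapest common base can be found in polynomial time.
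\end{itemize}

In a \emph{colored matroid} the ground set is partitioned into possibly empty classes $E_a$, one for each color $a$. For a set $R$ of colors, let $E_R=\bigcup_{a\in R}E_a$. The vector $z(B)$ has entries $z_a(B)=|B\cap E_a|$. Given costs $c$ and a real \emph{price} $p(a)$ for each color, put $c_p(e)=c(e)+p(a)$ for $e\in E_a$.

\begin{dfn}
Prices $p$ \emph{support} a base if it is the unique minimum base for $c_p$. A base is \emph{supported} if some prices support it.
\end{dfn}

The prices that support a given base form an open set.

\paragraph*{Spanning trees and tours.}
Let $P(G)$ be the spanning tree polytope of $G$. The next statement is the theorem of Singh and Lau for lower and upper degree bounds, applied with the bounds $\lfloor x(\delta(v))\rfloor$ and $\lceil x(\delta(v))\rceil$.

\begin{thm}[\cite{SL}]\label{thm:SL}
Given a rational $x\in P(G)$ and rational costs $w$, one can find in polynomial time a spanning tree $T_0$ with $w(T_0)\le w\cdot x$ and $|\deg_{T_0}(v)-x(\delta(v))|<2$ for all $v$.
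\end{thm}

By \tsp we mean finding a minimum-weight Hamiltonian cycle in a digraph with nonnegative integer weights.

\begin{thm}\label{thm:tsp}
\tsp on $N$ vertices can be solved in deterministic time $O^*(2^N)$~\cite{HK}, and in randomized time $O^*(2^{o(N)})$~\cite[Theorem 1.2]{JMNW}. It can also be solved in deterministic time $2^{o(N)}$ times a polynomial in the largest weight~\cite[Theorem 65]{Gas}.
\end{thm}

\paragraph*{Representative sets.}
In a matroid, say that $Y$ \emph{completes} $X$ if the two sets are disjoint and their union is a base.

\begin{thm}[\cite{FLPS}]\label{thm:rep}
Suppose we are given a linear representation of a matroid of rank $r$ and a weighted family $\Rep$ of independent $s$-sets. Using a number of field operations polynomial in the input size and $\binom rs$, one can find a subfamily of size at most $\binom rs$ with the following property. Whenever $Y$ completes some $X\in\Rep$, it also completes a member of the subfamily whose weight is at most that of $X$.
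\end{thm}

\paragraph*{Containers.}
We need the following variant of the container lemmas of~\cite{ALSX,Gas,KKN}.

\begin{lemma}\label{lem:cont}
Let $\F$ be a nonempty family of sets of size at most $s$, and let $j\ge1$ be an integer with $|\F|<L^j$. In time polynomial in the input size and $\binom{s}{\le j}$, one can list sets of size at most $sL$, called \emph{containers}, with the following property. If every subset of $X$ with at most $j$ elements lies in a member of $\F$, then $X$ lies in a container.
\end{lemma}
\begin{proof}
Let $\nu(A)$ be the number of members of $\F$ that contain $A$. For every $A$ with $|A|<j$ and $\nu(A)>0$, output
\[C(A)=\{e:\nu(A\cup\{e\})\ge\nu(A)/L\}.\]
Then $A\subseteq C(A)$. Also $|C(A)|\le sL$, because $\sum_e\nu(A\cup\{e\})\le s\,\nu(A)$.

Given $X$, start with $A=\emptyset$. As long as $X\not\subseteq C(A)$, add an element of $X\setminus C(A)$ to $A$. Each step divides $\nu(A)$ by more than $L$. After $j$ steps we would have $\nu(A)<1$, contrary to the assumption on $X$. So the process stops earlier.
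\end{proof}

\section{Sparsification of degree-bounded spanning trees}\label{sec:sparse}

In this section we show how to decide the fate of all but a few edges of the input graph. We use the following theorem, whose proof is deferred to Section~\ref{sec:cores}.

\begin{thm}\label{thm:cores}
Fix an integer $\gamma\ge2$. Suppose we are given a colored matroid with $\ell$ colors by an independence oracle, together with generic rational costs and an integer vector $y$ indexed by the colors. Call a base $J$ \emph{relevant} if it is supported and $\|z(J)-y\|_1\le\gamma\ell$.
\begin{enumerate}
\item[(i)] For every fixed $\eps>0$, in deterministic time $O^*(2^{\eps\ell})$ one can list independent sets, each at most $O_\eps(\ell)$ elements short of a base, such that every relevant base contains one of them.
\item[(ii)] In deterministic polynomial time one can find a set $I$ such that every relevant base $J$ satisfies $I\subseteq J$ and $|J\setminus I|=O(\ell^3)$.
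\end{enumerate}
\end{thm}

\paragraph*{Two lemmas on prices.}
The first lemma says that an optimal base moves away from elements that become more expensive.

\begin{lemma}\label{lem:subst}
Let $B_1$ and $B_2$ be the unique minimum bases for costs $w_1$ and $w_2$. Suppose that $w_1\le w_2$ on a set $X$ and $w_1\ge w_2$ outside $X$. Then $|B_2\cap X|\le|B_1\cap X|$. If equality holds, then every $e\in B_2\setminus X$ with $w_1(e)=w_2(e)$ lies in $B_1$.
\end{lemma}
\begin{proof}
Let $B$ be a minimum base for $w=\min(w_1,w_2)$. For $i=1,2$ we have
\begin{equation}\label{eq:meet}
e\in B\text{ and }w(e)=w_i(e)\quad\Longrightarrow\quad e\in B_i.
\end{equation}
Indeed, otherwise $e$ is spanned by elements that are strictly cheaper for $w_i$, and hence for $w$. It follows that $B\subseteq(B_1\cap X)\cup(B_2\setminus X)$. Since $|B|=|B_2|$, the inequality follows. If it is an equality, then $B\supseteq B_2\setminus X$, and we apply~\eqref{eq:meet} with $i=1$.
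\end{proof}

The second lemma obtains prices from local optimality. Let $B$ be a base of a colored matroid, $Z$ a set of colors, and $\Sigma$ a set of swaps of $B$. Merge all colors outside $Z$ into one color~$*$. Call a base $B'$ a \emph{neighbor} of $B$ if $z_a(B')\le z_a(B)$ for all $a\in Z$ and
\[B\setminus\{e_1,\dots,e_s\}\subseteq B'\subseteq B\cup\{f_1,\dots,f_s\}\]
for some swaps $(e_i,f_i)\in\Sigma$ such that, after merging, the $e_i$ have distinct colors and the $f_i$ have distinct colors.

\begin{lemma}\label{lem:price}
Suppose that every neighbor $B'\ne B$ has $c(B')>c(B)$. Then there are prices $p$, positive on $Z$ and zero elsewhere, such that $c_p(f)>c_p(e)$ for all $(e,f)\in\Sigma$.
\end{lemma}
\begin{proof}
Form a digraph on $Z\cup\{*\}$. Each $(e,f)\in\Sigma$ gives an arc of length $c(f)-c(e)$ from the color of $e$ to the color of $f$. Add an arc of length $0$ from $*$ to every $a\in Z$.

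Take a simple cycle, possibly a loop. It contains $s\ge1$ arcs that come from swaps $(e_i,f_i)$. Let $\bar x$ be the average of the incidence vectors of the bases $B-e_i+f_i$. The cycle can leave a color $a\in Z$ only by a swap, so $\bar x(E_a)\le z_a(B)$ for all $a\in Z$. These inequalities define a partition matroid. By the integrality of matroid intersection, $\bar x$ is a convex combination of bases that satisfy them. The vector $\bar x$ equals $1$ on $B\setminus\{e_1,\dots,e_s\}$ and $0$ outside $B\cup\{f_1,\dots,f_s\}$, so all these bases are neighbors of $B$. At least one of them differs from $B$. Hence $c\cdot\bar x>c(B)$, that is, the cycle has positive length.

We can therefore subtract some $\eta>0$ from every arc length without creating a negative cycle. Let $-p(a)$ be the resulting distance from $*$ to $a$. Then $p(*)=0$, and each arc from $a$ to $a'$ of original length $\beta$ satisfies $\beta+p(a')-p(a)\ge\eta$. This gives both conclusions.
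\end{proof}

\paragraph*{Loose instances.}
We work with the general form of the problem.

\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\dbst\\[1mm]
\textbf{Input:} A connected simple graph $G=(V,E)$ on $n$ vertices, costs $c\colon E\to\mathbb{Z}_{\ge0}$, and bounds $b\colon V\to\mathbb{N}\cup\{\infty\}$.\\
\textbf{Question:} Find a cheapest spanning tree $T$ with $\deg_T(v)\le b(v)$ for all $v$, if one exists.
\end{minipage}}\medskip

Its linear relaxation is
\[\min\{c\cdot x:\ x\in P(G),\ x(\delta(v))\le b(v)\text{ for all }v\}.\]
This program and its dual can be solved in polynomial time. If it is infeasible, then so is the instance. The \emph{slack} of $v$ in a solution $x$ is $b(v)-x(\delta(v))$.

\begin{dfn}
Let $t\in\{1,\dots,n\}$ and $\sigma\ge100$. A \emph{$(t,\sigma)$-loose instance} is an instance together with an optimal solution $x$ of the relaxation in which at most $t$ vertices have slack less than $\sigma$.
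\end{dfn}

Fix such an instance, and a set $W$ of exactly $t$ vertices that includes all vertices of slack less than $\sigma$.

\paragraph*{The reference tree.}
For $\pi\colon V\to\mathbb{R}$, write $c_\pi(uv)=c(uv)+\pi(u)+\pi(v)$. Let $\pi_0\ge0$ be optimal dual multipliers of the degree constraints. Then $x$ minimizes $c_{\pi_0}$ over $P(G)$, and $\pi_0$ is positive only at vertices of slack zero. Theorem~\ref{thm:SL} gives a minimum spanning tree $T_0$ for $c_{\pi_0}$ with
\begin{equation}\label{eq:ref}
|\deg_{T_0}(v)-x(\delta(v))|<2\qquad\text{for all }v.
\end{equation}

We now break ties. Number the edges $e_1,\dots,e_m$, starting with those of $T_0$, and add $2^{i-m-1}$ to $c(e_i)$. For the rest of this section, $c$ denotes these new costs. They are generic, and a tree that is optimal for them is optimal for the original costs. Moreover, $T_0$ is now the unique minimum spanning tree for $c_{\pi_0}$. By changing the positive entries of $\pi_0$ slightly, we may also assume that all edges have distinct $c_{\pi_0}$-costs.

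In the analysis we assume that a feasible tree exists. We let $T$ be the optimal one, which is unique.

\paragraph*{Good sets.}
Put $q=\lfloor\sigma/2\rfloor-2$.

\begin{dfn}
A vertex set $H\supseteq W$ is \emph{good} if $\deg_T(v)\le b(v)-\sigma/2$ for all $v\notin H$, and every component of $T-H$ is joined to $H$ by at most $q$ edges of $T$.
\end{dfn}

Given $H$, an edge gets color $v$ if $v$ is its only endpoint in $H$, and color $0$ otherwise. Let $M_H$ be the graphic matroid of the graph $G/H$ obtained by identifying all vertices of $H$. Edges inside $H$ are loops of $M_H$. Vertex prices that vanish outside $H$ can be viewed as color prices, with price $0$ for color $0$. The two meanings of $c_\pi$ then agree on all edges that are not loops.

\begin{lemma}\label{lem:forest}
Let $H$ be good. There are prices $\pi\ge0$, positive only at vertices with $\deg_T(v)=b(v)$, that support a base $J$ of $M_H$ with $J\subseteq T$.
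\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:price} to the base $T$ of the graphic matroid of $G$. Let $Z=\{v:\deg_T(v)=b(v)\}$, which is a subset of $H$. Let $\Sigma$ consist of the swaps $(e,f)$ for which some component of $T-H$ contains both an endpoint of $e$ and an endpoint of $f$. No such swap involves an edge inside $H$.

We check that every neighbor $T'$ of $T$ is feasible. Let $(e_i,f_i)$ be the corresponding swaps. The degree of a vertex of $Z$ does not increase, by the definition of a neighbor. A vertex of $H\setminus Z$ gains at most one edge, since at most one $f_i$ has a color outside $Z$.

Now let $u\notin H$, and let $K$ be its component in $T-H$. If $f_i$ is incident to $u$ and has a color in $Z$, then $u$ is its only endpoint outside $H$, so $e_i$ has an endpoint in $K$. The edges $e_i$ are distinct. At most $q$ of them join $K$ to $H$, and at most one lies inside $K$, because such an edge has color $0$. Counting also the possible $f_i$ with a color outside $Z$, we see that $u$ gains at most $q+2\le\sigma/2$ edges. So $T'$ is feasible.

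Since $T$ is the unique optimum, Lemma~\ref{lem:price} applies and gives prices $\pi$. We perturb them on $Z$ so that all edges have distinct $c_\pi$-costs. Let $J$ be the unique minimum base of $M_H$ for $c_\pi$.

Consider an edge $f\notin T$ that is not a loop of $M_H$. From each endpoint of $f$ outside $H$, follow the path in $T$ towards the other endpoint, stopping at the first vertex of $H$ if there is one. Every traversed edge $e$ satisfies $(e,f)\in\Sigma$, so $c_\pi(e)<c_\pi(f)$. These edges span $f$ in $M_H$. Hence $f\notin J$.
\end{proof}

Next we compare $T$ with the reference tree.

\begin{lemma}\label{lem:prox}
Let $H$ be good, let $h=|H|$, and let $J$ be as in Lemma~\ref{lem:forest}. Then
\[\|z(J)-z(T_0)\|_1\le17h\qquad\text{and}\qquad\sum_{v\in H}\big(\deg_T(v)-\deg_{T_0}(v)\big)^+\le10h.\]
\end{lemma}
\begin{proof}
The prices $\pi_0$ vanish outside $H$. Let $J_0$ be the unique minimum base of $M_H$ for $c_{\pi_0}$. An edge outside $T_0$ is spanned by strictly cheaper edges in $G$, hence also in $G/H$. So $J_0\subseteq T_0$, and $|T\setminus J|=|T_0\setminus J_0|=h-1$.

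Put $g(a)=z_a(J)-z_a(J_0)$ and define three sets of colors:
\[P=\{a:\pi(a)>\pi_0(a)\},\quad Q=\{a:\pi(a)<\pi_0(a)\},\quad S=\{a:\pi(a)=\pi_0(a),\ g(a)>0\}.\]
If $a\in P$, then $\deg_T(a)=b(a)\ge\deg_{T_0}(a)-2$ by~\eqref{eq:ref}. Hence $-g(a)\le2+\deg_{T\setminus J}(a)$, and $\sum_{a\in P}(-g(a))^+\le4h$.

If $a\in Q$, then $a$ has slack zero, so $\deg_{T_0}(a)\ge b(a)-2\ge\deg_T(a)-2$. Hence $g(a)\le2+\deg_{T_0\setminus J_0}(a)$, and $\sum_{a\in Q}g(a)^+\le4h$.

Lemma~\ref{lem:subst} with $w_1=c_{\pi_0}$, $w_2=c_\pi$ and $X=E_{P\cup S}$ gives $\sum_{a\in P\cup S}g(a)\le0$. The negative terms of this sum all come from $P$, so $\sum_{a\in P\cup S}g(a)^+\le4h$. Altogether, $\sum_ag(a)^+\le8h$.

Since $\sum_ag(a)=0$, we get $\|g\|_1\le16h$. The first inequality follows, as $\|z(J_0)-z(T_0)\|_1=h-1$. The second follows from $\deg_T(v)-\deg_{T_0}(v)\le g(v)+\deg_{T\setminus J}(v)$.
\end{proof}

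\begin{lemma}\label{lem:good}
There is a good set $H$ with $|H\setminus W|\le100t/\sigma$.
\end{lemma}
\begin{proof}
Let $N=\{v\notin W:\deg_T(v)>b(v)-\sigma/2\}$ and $H_1=W\cup N$. Start with $H=H_1$, root $T$, and process its vertices from the leaves upwards. A vertex of $H_1$ discards the tokens it receives and sends one new token to its parent. Any other vertex forwards all its tokens if it has fewer than $q$. Otherwise it is added to $H$ and forwards only one.

Each component of $T-H$ has fewer than $q$ edges down to $H$, and at most one edge up to $H$. So $H$ is good. Every addition destroys at least $q-1\ge\sigma/4$ tokens. Therefore $|H\setminus H_1|\le4|H_1|/\sigma$, and in particular $|H|\le2(t+|N|)$.

A vertex $v\in N$ has slack at least $\sigma$, so~\eqref{eq:ref} gives $\deg_T(v)-\deg_{T_0}(v)\ge\sigma/2-2$. By Lemma~\ref{lem:prox},
\[(\sigma/2-2)|N|\le20(t+|N|).\]
As $\sigma\ge100$, this yields $|N|\le80t/\sigma$. Then $|H_1|\le2t$ and $|H\setminus H_1|\le8t/\sigma$.
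\end{proof}

\paragraph*{The sparsification theorem.}
We can now put the pieces together.

\begin{thm}\label{thm:sparse}
Fix $\eps>0$. Given a $(t,\sigma)$-loose instance, in deterministic time
\[O^*\!\left(2^{\eps t}\binom{n}{\le100t/\sigma}\right)\]
one can list pairs $(I,U)$ of disjoint edge sets, where $I$ is a forest and $|U|=O_\eps(t)$. If the instance is feasible, then $I\subseteq T\subseteq I\cup U$ for some listed pair and some optimal tree $T$.
\end{thm}
\begin{proof}
The algorithm has three stages and tries all choices in each.

\emph{Stage 1.} Choose $H\supseteq W$ with $|H\setminus W|\le100t/\sigma$. By Lemma~\ref{lem:good}, one choice is good. The matroid $M_H$ has $\ell=|H|+1\le3t$ colors.

\emph{Stage 2.} Apply Theorem~\ref{thm:cores}(i) to $M_H$ with $y=z(T_0)$, with $\gamma=17$, and with $\eps/6$ in place of $\eps$. Choose a set $I$ from the list. It is a forest, and $r=n-1-|I|=O_\eps(t)$. If $H$ is good, then $J$ is relevant by Lemmas~\ref{lem:forest} and~\ref{lem:prox}, so one choice satisfies $I\subseteq J\subseteq T$. Discard $I$ if it violates a degree bound. If $r=0$, output $(I,\emptyset)$ and skip the last stage.

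\emph{Stage 3.} Give every vertex $v$ its own set of $\min(n,b(v)-\deg_I(v))$ \emph{slots}. Discard $I$ if there are fewer than $2r$ slots in total. Consider the direct sum of the graphic matroid of $G$ with $I$ contracted and the uniform matroid of rank $2r$ on the slots. It has rank $3r$. An incidence matrix and a Vandermonde matrix represent it over a prime field of polynomial size.

A \emph{block} consists of an edge $uv\notin I$, a slot of $u$ and a slot of $v$. The weight of a union of blocks is the cost of its edges. A set of $r$ edges extends $I$ to a feasible tree if and only if it is the edge set of a base that is a disjoint union of blocks.

Let $\mu$ be a large constant, $j=\lceil r/\mu\rceil$ and $\Rep_0=\{\emptyset\}$. For $i=1,\dots,j$, form all independent sets that are the disjoint union of a member of $\Rep_{i-1}$ and a block. Reduce this family by Theorem~\ref{thm:rep}, and call the result $\Rep_i$.

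Suppose that $I\subseteq T$, and fix disjoint blocks for the edges of $T\setminus I$. For $A\subseteq T\setminus I$, let $Y_A$ be the union of the fixed blocks of the edges not in $A$. We claim that if $|A|=i\le j$, then $Y_A$ completes a member of $\Rep_i$ whose edge set is $A$. This is clear for $i=0$. For $i\ge1$, take $e\in A$, and add the block of $e$ to the member of $\Rep_{i-1}$ given by the claim for $A-e$. The result has weight $c(A)$ and is completed by $Y_A$. So $Y_A$ completes a member of $\Rep_i$ of weight at most $c(A)$. This gives a feasible tree of cost at most $c(T)$, which must be $T$ itself. Hence that member has edge set $A$, and the claim follows.

Let $\F$ be the family of edge sets of the members of $\Rep_0,\dots,\Rep_j$. Then $|\F|\le\binom{3r}{\le3j}<(3\mu)^{3j}$. Apply Lemma~\ref{lem:cont} with $s=j$ and $L=(3\mu)^3$, and output $(I,U)$ for every container $U$. By the claim, if $I\subseteq T$ then some container includes $T\setminus I$.

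This stage takes time $O^*(\mu^{O(r/\mu+1)})$. Since $r=O_\eps(t)$, we can choose $\mu$, depending only on $\eps$, so that this is $O^*(2^{\eps t/2})$. Then $|U|\le jL=O_\eps(t)$.
\end{proof}

\section{Covering the supported bases of a colored matroid}\label{sec:cores}

In this section we prove Theorem~\ref{thm:cores}. The idea is to keep the prices of a few colors and to lower all other prices until those colors reach known caps. The resulting base has a short description. We show that it is close to the original base when the few colors are chosen at random.

\paragraph*{Capped bases.}
Let $\lambda\ge\gamma$ be an integer, and define \emph{caps} $u_a=y_a+\lambda$. For a set $R$ of colors, an \emph{$R$-base} is a base $B$ with $z_a(B)\le u_a$ for all $a\notin R$.

Fix a relevant base $J$ and prices $\pi$ that support it. Call a color $a$ \emph{full} if $z_a(J)\ge u_a$. There are at most $\gamma\ell/\lambda$ full colors, and
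\begin{equation}\label{eq:room}
\sum_a(u_a-z_a(J))^+\le\lambda\ell+\gamma\ell\le2\lambda\ell.
\end{equation}
Call $R$ \emph{admissible} if it contains all full colors. In that case $J$ is an $R$-base.

Take a large number $K$ with $-K<\min_a\pi(a)$. Let $\omega^R$ be the prices equal to $\pi$ on $R$ and to $-K$ outside $R$. Since $c$ is generic, moving $(\pi,K)$ slightly off finitely many hyperplanes makes $c_{\omega^R}$ generic for every $R$. For admissible $R$, let $J^R$ be the unique $R$-base of minimum $c_{\omega^R}$-cost.

\begin{lemma}\label{lem:capped}
For every admissible $R$ the following hold.
\begin{enumerate}
\item[(a)] $J^R\cap E_R\subseteq J$.
\item[(b)] $|(J\setminus J^R)\cap E_R|\le2\lambda\ell$.
\item[(c)] $J^{R\cup\{a\}}\cap E_a\subseteq J^R$ for every color $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:price} to $J^R$ with costs $c_{\omega^R}$, with all swaps, and with $Z=\{a\notin R:z_a(J^R)=u_a\}$. A neighbor gains at most one element with a color outside $Z$, so it is an $R$-base, and the hypothesis of the lemma holds. Adding the resulting prices to $\omega^R$ gives prices $p^R$ that support $J^R$. They equal $\pi$ on $R$, they are at least $-K$ everywhere, and
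\begin{equation}\label{eq:cap}
a\notin R\text{ and }p^R(a)>-K\quad\Longrightarrow\quad z_a(J^R)=u_a.
\end{equation}

Let $P=\{a:p^R(a)>\pi(a)\}$. Every $a\in P$ lies outside $R$, so~\eqref{eq:cap} and admissibility give $z_a(J^R)=u_a>z_a(J)$. On the other hand, Lemma~\ref{lem:subst} with $w_1=c_\pi$, $w_2=c_{p^R}$ and $X=E_P$ gives $|J^R\cap E_P|\le|J\cap E_P|$. Hence $P=\emptyset$, that is, $p^R\le\pi$. The equality case of the same lemma, with $X=\emptyset$, now gives (a).

By (a), and since $|J|=|J^R|$, the left side of (b) equals $\sum_{a\notin R}(z_a(J^R)-z_a(J))$. So (b) follows from~\eqref{eq:room}.

For (c), assume that $a\notin R$. Put $R'=R\cup\{a\}$ and $\theta=\pi(a)-p^R(a)\ge0$. The bases $J^R$ and $J^{R'}$ are the unique minimum bases for $w_1=c_{p^R}+\theta$ and $w_2=c_{p^{R'}}$, respectively. Let
\[Q=\{a':p^{R'}(a')>p^R(a')+\theta\}.\]
A color in $Q$ lies outside $R'$, and its $p^{R'}$-price exceeds $-K$. By~\eqref{eq:cap}, $J^{R'}$ meets the caps of all these colors, while $J^R$ does not exceed them. Thus Lemma~\ref{lem:subst} holds with equality for $X=E_Q$. Since $a\notin Q$ and $w_1=w_2$ on $E_a$, we obtain (c).
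\end{proof}

\paragraph*{Sampling the colors.}
Part (b) bounds the loss only on the colors in $R$. Part (c) lets us transfer this bound to all colors.

\begin{lemma}\label{lem:sample}
Every admissible $R_0$ has a superset $R$ with $|R\setminus R_0|\le3\ell/\lambda$ and $|J\setminus J^R|\le6\lambda^2\ell$.
\end{lemma}
\begin{proof}
Obtain $R$ by adding each color to $R_0$ independently with probability $1/\lambda$. Write $f(a,R)=|(J\setminus J^R)\cap E_a|$. By Lemma~\ref{lem:capped}(c), $f(a,R)\le f(a,R\cup\{a\})$. The latter quantity is independent of the event $a\in R$, which has probability at least $1/\lambda$. Using Lemma~\ref{lem:capped}(b), we get
\[\Ex\,|J\setminus J^R|\le\sum_a\Ex\,f(a,R\cup\{a\})\le\lambda\,\Ex\sum_{a\in R}f(a,R)\le2\lambda^2\ell.\]
Also $\Ex\,|R\setminus R_0|\le\ell/\lambda$. By Markov's inequality, each of the two required bounds fails with probability at most $1/3$.
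\end{proof}

\paragraph*{The main construction.}
The bases $J^R$ were defined through the unknown prices $\pi$. However, each of them can be computed from its color counts on $R$.

\begin{proof}[Proof of Theorem~\ref{thm:cores}]
(i) Let $\lambda$ be a large constant, $j=\lceil\ell/\lambda\rceil$ and $\rho=6\lambda^2\ell$. Consider every set $R$ of at most $(\gamma+4)j$ colors, and every $v\in\mathbb{Z}^R$ with $\sum_{a\in R}|v_a-y_a|\le3\lambda\ell$. For each such pair, compute the $c$-cheapest $R$-base with $z_a=v_a$ for all $a\in R$, if there is one. This is a matroid intersection problem: the second matroid allows $v_a$ elements of each color $a\in R$, allows $u_a$ elements of each other color, and bounds the total outside $E_R$ by the rank minus $\sum_av_a$. Let $\Lst$ be the list of these bases. Since $\ell\le\lambda j$, the number of pairs $(R,v)$ is $\lambda^{O(j)}$.

If $R$ is admissible and $|R|\le(\gamma+4)j$, then $J^R\in\Lst$. Indeed, by Lemma~\ref{lem:capped}(a,b), its counts on $R$ are within distance $2\lambda\ell+\gamma\ell\le3\lambda\ell$ of $y$. Moreover, $c_{\omega^R}-c$ is constant on the bases that have these counts.

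Let $A$ be any set of at most $j$ elements outside $J$. Apply Lemma~\ref{lem:sample} to the set $R_0$ of full colors and colors of elements of $A$. The resulting $R$ has at most $(\gamma+4)j$ colors, and $J^R$ avoids $A$ by Lemma~\ref{lem:capped}(a). So for every such $A$,
\begin{equation}\label{eq:avoid}
\text{some }B\in\Lst\text{ satisfies }B\cap A=\emptyset\text{ and }|J\setminus B|\le\rho.
\end{equation}

For every $B_0\in\Lst$, the algorithm applies Lemma~\ref{lem:cont} to
\[\F=\{B_0\setminus B:\ B\in\Lst,\ |B_0\setminus B|\le2\rho\},\]
with $s=2\rho$ and $L=\lambda^{O(1)}$. It outputs $B_0\setminus C$ for every container $C$. Each output is at most $2\rho L=\lambda^{O(1)}\ell$ elements short of a base.

By~\eqref{eq:avoid} with $A=\emptyset$, some $B_0$ has $|J\setminus B_0|\le\rho$. For this $B_0$, statement~\eqref{eq:avoid} shows that every subset of $B_0\setminus J$ with at most $j$ elements lies in a member of $\F$. Hence some container $C$ includes $B_0\setminus J$, and then $B_0\setminus C\subseteq J$.

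Since $\binom{2\rho}{\le j}=\lambda^{O(j)}$, the total time is $O^*(\lambda^{O(\ell/\lambda+1)})$. This is $O^*(2^{\eps\ell})$ when $\lambda$ is large enough.

\smallskip
(ii) Take $\lambda=\gamma\ell+1$, so that no color is full. For $R=\{a\}$, the $c_{\omega^R}$-cost of a base $B$ equals $c(B)+(\pi(a)+K)z_a(B)$ up to an additive constant. If $K$ is large enough, then $J^{\{a\}}$ is the $c$-cheapest among the $\{a\}$-bases with the fewest elements of color $a$. This base does not depend on $J$, and matroid intersection finds it. If it does not exist, then no base is relevant and any output will do. Otherwise, output $I=\bigcup_a(J^{\{a\}}\cap E_a)$. Lemma~\ref{lem:capped}(a,b) gives $I\subseteq J$ and $|J\setminus I|\le2\lambda\ell^2=O(\ell^3)$.
\end{proof}

\section{Algorithmic applications}\label{sec:alg}

From now on, $c$ again denotes the original integer costs.

\subsection{From sparse instances to \tsp}

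\begin{lemma}\label{lem:gadget}
Let $I$ be a forest and $U\subseteq E\setminus I$. Finding a cheapest feasible tree $T$ with $I\subseteq T\subseteq I\cup U$ reduces in polynomial time to \tsp on $O(|U|+1)$ vertices. Every arc weight is zero or an edge cost.
\end{lemma}
\begin{proof}
Let $D$ be the multigraph obtained from $(V,I\cup U)$ by contracting $I$ and deleting loops, and let it have $r+1$ nodes. We may assume that $I$ respects the degree bounds, that $r\ge1$, and that $D$ is connected, since the other cases are trivial.

\emph{Degrees.} Introduce a Boolean variable $y_e$ for each edge of $D$. The sum of $s$ bits can be computed with $O(s)$ gates. So a circuit of size $O(|U|)$ can test that exactly $r$ edges are selected and that they respect the degree bounds together with $I$. The standard gate-by-gate reduction~\cite{Sha} turns this circuit into a 1-in-3-SAT formula of size $O(|U|)$. An assignment to the $y_e$ extends to a solution of the formula if and only if the circuit accepts it.

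\emph{Connectivity.} For each edge $e$ of $D$ and each endpoint $\alpha$ of $e$, create vertices $v^-_{e,\alpha}$ and $v^+_{e,\alpha}$. Order the edges at $\alpha$ cyclically, and add the arc $v^+_{e,\alpha}\to v^-_{e',\alpha}$ whenever $e'$ follows $e$. For $e=\alpha\beta$, add all four arcs from $\{v^-_{e,\alpha},v^-_{e,\beta}\}$ to $\{v^+_{e,\alpha},v^+_{e,\beta}\}$. The two that change the endpoint are \emph{crossing}, and the other two are \emph{straight}. One crossing arc gets weight $c(e)$. All other arcs in the construction have weight zero.

For each $e$, a cycle cover uses either both crossing arcs or both straight arcs. So cycle covers correspond to sets $X$ of crossed edges. For $X=\emptyset$ there is one cycle for each node of $D$. Crossing an edge whose straight arcs lie on different cycles merges these cycles. Hence every spanning tree $X$ gives a Hamiltonian cycle. Conversely, a Hamiltonian cycle forces $X$ to connect all nodes, so $X$ is a spanning tree if $|X|=r$.

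\emph{Linking the two parts.} Replace one arc of the form $v^+\to v^-$ by a path whose steps are bundles of parallel arcs. Each variable has a bundle with one arc for each of its two literals. Each clause has a bundle with one arc for each of its three literals. A Hamiltonian cycle uses one arc from every bundle, and thereby selects an assignment. Pair each clause arc for a literal $\xi$ with the variable arc for $\neg\xi$. Pair one straight arc of $e$ with the variable arc for $y_e$. The Hamiltonian cycles that use exactly one arc of each pair correspond to the solutions of the formula in which $\{e:y_e=1\}$ is a spanning tree of $D$. The weight of the cycle is the cost of that tree.

Finally, we enforce the pairs one at a time by an exclusive-or gadget, as in~\cite{GJT}. To do so, replace the paired arcs $p\to q$ and $p'\to q'$ by three new vertices and the paths
\[p\to w_1\to w_2\to w_3\to q\qquad\text{and}\qquad p'\to w_3\to w_2\to w_1\to q'.\]
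A Hamiltonian cycle visits $w_2$, and therefore traverses exactly one of these paths in full. The first arc of each path takes the place of the replaced arc in its remaining pairs. There are $O(|U|)$ pairs, which gives the size bound.
\end{proof}

\subsection{\dbst}

\begin{thm}\label{thm:main}
Consider \dbst with all bounds at least $d$. For every fixed $\eps>0$, it reduces in deterministic time $O^*(2^{\eps n/d})$ to instances of \tsp on $O_\eps(n/d)$ vertices. Consequently, it can be solved
\begin{enumerate}
\item[(a)] in deterministic time $O^*(2^{O(n/d)})$;
\item[(b)] in randomized time $O^*(2^{\eps n/d})$ for every fixed $\eps>0$;
\item[(c)] in deterministic time $O^*(2^{\eps n/d})$ for every fixed $\eps>0$, if the costs are polynomially bounded.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $d\le n$, since otherwise a minimum spanning tree is feasible. Solve the relaxation, and let $d_\eps\ge200$ be a large constant.

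Suppose first that $d\ge d_\eps$. A vertex of slack less than $d/2$ has $x(\delta(v))>d/2$, and these fractional degrees sum to $2(n-1)$. So the instance is $(t,\sigma)$-loose for $t=\lceil4n/d\rceil\le5n/d$ and $\sigma=d/2$. Moreover,
\[\binom{n}{\le100t/\sigma}\le\binom{n}{\le1000n/d^2}=2^{O(n\log d/d^2)}\le2^{\eps n/(2d)}\]
if $d_\eps$ is large enough. Apply Theorem~\ref{thm:sparse} with $\eps/10$, and then Lemma~\ref{lem:gadget} to each listed pair. The cheapest of the resulting trees is optimal.

If $d<d_\eps$, take $t=n$ and $\sigma=101n$ instead, and apply Theorem~\ref{thm:sparse} with $\eps/d_\eps$. The binomial factor is then $1$, and $t=O_\eps(n/d)$.

Statements (a)--(c) follow from the three algorithms of Theorem~\ref{thm:tsp}. For (b) and (c), run the reduction with $\eps/2$ and note that $2^{o(N)}=O(2^{\eps n/(2d)})$ for $N=O_\eps(n/d)$.
\end{proof}

The theorem has a converse. \tsp on $N$ vertices reduces in the standard way to finding a cheapest Hamiltonian path in an undirected graph on $O(N)$ vertices. Attaching $d-2$ leaves to every vertex, as in~\cite{GLP}, gives an equivalent instance with degree bound $d$ and $n/d=O(N)$.

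For arbitrary degree bounds we obtain the following.

\begin{thm}\label{thm:slack}
Suppose we are given an instance of \dbst and an optimal solution of its relaxation.
\begin{enumerate}
\item[(a)] If at most $t$ vertices have slack less than $\log n$, then the instance can be solved in deterministic time $O^*(2^{O(t)})$.
\item[(b)] If at most $t$ vertices have slack less than $\log^2n$, then it can be solved in randomized time $O^*(2^{\eps t})$ for every fixed $\eps>0$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $1\le t\le n$ and that $n$ exceeds any given constant. We have $\binom{n}{\le100t/\sigma}\le(n+1)^{100t/\sigma}$. This is $2^{O(t)}$ for $\sigma=\log n$, and $2^{O(t/\log n)}$ for $\sigma=\log^2n$. Now combine Theorem~\ref{thm:sparse}, Lemma~\ref{lem:gadget} and Theorem~\ref{thm:tsp}.
\end{proof}

\subsection{A polynomial kernel}

Here we consider the decision problem. All bounds equal $d$, where $2\le d\le n$, and we ask whether some feasible tree has cost at most a given budget.

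\begin{thm}\label{thm:kernel}
\dbst has a deterministic kernel of size $(n/d)^{O(1)}$, for arbitrary integer costs.
\end{thm}
\begin{proof}
Let $t=\lceil4n/d\rceil$ and let $C$ be a large constant. We first reduce the number of candidate edges to $t^{O(1)}$. If $d\le Ct^3$, then $n=O(t^4)$ and there is nothing to do.

Otherwise the instance is $(t,\sigma)$-loose with $\sigma=d/2$, and $100t/\sigma<1$. If a feasible tree exists, then $W$ itself is good by Lemma~\ref{lem:good}. Apply Theorem~\ref{thm:cores}(ii) to $M_W$, with the perturbed costs, $y=z(T_0)$ and $\gamma=17$. By Lemmas~\ref{lem:forest} and~\ref{lem:prox}, the output $I$ is contained in an optimal tree, and $r=n-1-|I|=O(t^3)$. In particular, $r\le\sigma/2$ by the choice of $C$. Since $W$ is good, we also have $\deg_I(v)\le d-\sigma/2$ for all $v\notin W$. We reject unless $I$ is a forest of maximum degree at most $d$ that satisfies these bounds.

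Now every spanning tree that contains $I$ respects the bounds outside $W$, so those bounds can be dropped. Contract $I$, delete loops, subtract $c(I)$ from the budget, and label each edge with its set of endpoints in $W$. Keep the residual bounds on $W$, capped at $r$. Among parallel edges with the same label, keep only a cheapest one. This leaves $t^{O(1)}$ edges.

In both cases, the cost condition is one linear inequality in $t^{O(1)}$ Boolean variables. The algorithm of Frank and Tardos~\cite{FT} replaces it in polynomial time by an inequality that has the same Boolean solutions and coefficients of $t^{O(1)}$ bits. We now have an instance of size $t^{O(1)}$ of a problem in NP. A polynomial-time reduction to the NP-complete case $d=2$ gives the kernel.
\end{proof}

\section{Low degree subtrees}\label{sec:subtree}

In this section the tree need not be spanning. We reduce the problem to graphs of treewidth $O(k/d)$.

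\begin{thm}\label{thm:subtree}
Given a graph $G$ and integers $k$ and $d\ge2$, one can decide in deterministic time $O^*(2^{O(k\log d/d)})$ whether $G$ has a subtree with at least $k$ vertices and maximum degree at most $d$.
\end{thm}
\begin{proof}
We may assume that $G$ is connected and $d\le k\le n$.

\emph{Decomposition.} Start from any vertex and grow a tree $Q$ by adding leaves for as long as its maximum degree stays at most $d-2$. Call $Q$ a \emph{piece}, and call its vertices of degree $d-2$ \emph{saturated}. There are at most $6|V(Q)|/d$ saturated vertices, and only they can have neighbors outside $Q$. Recurse on every component of $G-V(Q)$, starting from a vertex adjacent to $Q$. This partitions the vertices into pieces arranged in a rooted tree. Every edge between two pieces joins a saturated vertex of one piece to a vertex of a descendant piece.

The pieces on a path from the root can be linked by one edge between consecutive pieces. The result is a tree of maximum degree at most $d$. If some such tree has at least $k$ vertices, we accept. Otherwise every piece has fewer than $k$ vertices, and every path from the root has at most $6k/d$ saturated vertices.

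\emph{Guessing the tight vertices.} Number the edges, and give the $i$-th edge cost $2^i$. If there is a solution, let $T$ be the cheapest one. It has exactly $k$ vertices, of which at most $2k/d$ have degree $d$. Within each piece, label the vertices by distinct numbers from $\{1,\dots,k\}$. Try all sets of $\lfloor2k/d\rfloor$ labels; there are $d^{O(k/d)}$ of them. For each set, let $H$ consist of the saturated vertices and the vertices with a chosen label. For some choice, $H$ contains all vertices of degree $d$ in $T$.

Let $G_H$ consist of the edges incident to $H$ and the minimum spanning forest $F$ of $G-H$. For the choice just described, $T\subseteq G_H$. Indeed, suppose that $f\in T$ avoids $H$ and is not in $F$. Then its endpoints are joined in $G-H$ by a path of cheaper edges. This path has a subpath that joins the two components of $T-f$ and has no internal vertex in $T$. Replacing $f$ by this subpath keeps all degrees at most $d$ and loses no vertex. It lowers the cost, because the costs are distinct powers of two. This contradicts the choice of $T$.

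\emph{Treewidth.} Give each piece a bag that consists of its vertices in $H$ and the saturated vertices of its ancestors. Each component of $F$ lies within one piece. Take a tree decomposition of the component of width at most one, add the bag of the piece to all its bags, and attach it to that bag. This gives a tree decomposition of $G_H$ of width $w\le8k/d+1$.

\emph{Dynamic programming.} It remains to test whether $G_H$ has a connected subgraph with at least $k$ vertices and maximum degree at most $d$. Guess one of its vertices and add it to all bags. We use the \textsc{Steiner Tree} dynamic program of Bodlaender et al.~\cite{BCKN}. For each set of selected bag vertices, it stores the partitions of this set induced by the components of partial solutions. It reduces them, in time $2^{O(w)}$ per partition, to a subfamily of size $2^{O(w)}$. If a given partition can be joined with a stored one to form a single block, then the same is true for the subfamily. We additionally index the table by the number of selected vertices and by the current degrees of the bag vertices. Whether a partial solution can be completed depends only on these indices and on its partition, so the reduction remains valid. The running time is $O^*((d+1)^{O(w)})=O^*(2^{O(k\log d/d)})$.
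\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that the exponential part of the running time for \dbst is governed by the nearly tight degree bounds alone. For uniform bounds, this makes the problem equivalent to \tsp on $O(n/d)$ vertices. We end with some questions that our methods leave open.

\begin{itemize}
\item Can the threshold $\log n$ in Theorem~\ref{thm:slack}(a) be replaced by an absolute constant? For the threshold $100$, Theorem~\ref{thm:sparse} gives time $O^*(n^{O(t)})$.
\item Can the factor $\log d$ be removed from Theorem~\ref{thm:subtree}?
\item Does Theorem~\ref{thm:main} extend to cheapest arborescences of bounded out-degree? Lemma~\ref{lem:subst} concerns a single matroid, whereas arborescences are common bases of two.
\item Gabizon et al.~\cite{GLP} also asked for a deterministic algorithm for \textsc{$(r,k)$-Monomial Detection} on circuits with cancellation. Our algorithms bypass this problem and do not resolve it.
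\end{itemize}

\end{document}
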